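\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pconv}{p\text{-}\mathrm{conv}\,}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{The theorems of Carath\'eodory and Gluskin for $p$-convex sets:\\
a proof without nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and notation.}

All vector spaces in this note are real, and $0<p\le 1$. A set is
\emph{$p$-convex} if, together with $x$ and $y$, it contains $\lambda x+\mu y$
for all $\lambda,\mu\ge0$ with $\lambda^p+\mu^p=1$. We write $\pconv(A)$ for
the smallest $p$-convex set containing $A$. A \emph{$p$-norm} is defined like
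a norm, with $\|x+y\|^p\le\|x\|^p+\|y\|^p$ in place of the triangle inequality.
The unit ball of a $p$-normed space $X$ is $B_X$, and $|K|$ is the Lebesgue
measure of a set $K$. The $n$-dimensional $p$-normed spaces form the class
$\mathcal M_n^p$. It carries the Banach--Mazur distance
$d(X,Y)=\inf\|T\|\,\|T^{-1}\|$, where $T$ runs over the isomorphisms from $X$
onto $Y$.

John's theorem \cite{Jo} states that $d(Y,\ell_2^n)\le\sqrt n$ for every
$n$-dimensional normed space $Y$. Thus $\diam(\mathcal M_n^1)\le n$, and
Gluskin \cite{Gl} proved that this is the right order. For $p<1$, Peck
\cite{Pe} obtained the upper bound $n^{2/p-1}$. Bastero, Bernu\'es and Pe\~na
\cite{BBP} showed that it is sharp, and on the way they found a $p$-convex
form of Carath\'eodory's theorem. Their two results are the following.

\begin{theorem}\label{car}
Let $0<p<1$, $A\subseteq\R^n$ and $x\in\pconv(A)$. If $x\ne0$, then $x$ lies in
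the $p$-convex hull of at most $n$ linearly independent points of $A$. If
$x=0$, then it lies in the $p$-convex hull of at most $n+1$ points of $A$.
\end{theorem}

\begin{theorem}\label{glu}
Let $0<p\le1$. There is $C_p>0$ such that, for all $n\ge1$,
\[
C_p\,n^{2/p-1}\le\diam(\mathcal M_n^p)\le n^{2/p-1}.
\]
\end{theorem}

We prove both in full, with $C_p=(16e^2\,\Gamma(1+1/p))^{-4}$. The case $p=1$,
which is Gluskin's theorem, is covered by the same argument. The only result
quoted, apart from textbook inequalities, is John's theorem, and it is used
only for the upper bound.

The new part is the proof of the lower bound in Theorem~\ref{glu}. The earlier
proofs known to us, for $p=1$ as well as for $p<1$, estimate a probability for
one fixed operator, discretize the set of operators, and take a union bound.
See \cite[\S38]{TJ}, or the account in the recent survey \cite[\S3.2]{LS}. In
\cite{BBP} this takes four ingredients: a net of operators of controlled size,
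an approximation lemma, a small ball estimate, and a lower bound for the volume
of the unit ball of operators on $\ell_2^n$. Here all four are replaced by
Lemma~\ref{key}, whose proof is a linear substitution followed by Jensen's
inequality. No concentration inequality and no bound for the norm of a random
matrix is needed.

Several ideas are inherited. Generating the two spaces by independent random
points, and comparing $T$ with $T^{-1}$ through the determinant, are Gluskin's.
The volume estimate of Lemma~\ref{vol} is obtained as in \cite{BBP}, where the
method is credited to Szarek and others. Formula \eqref{cv} below is the linear
Blaschke--Petkantschin formula \cite[\S7.2]{SW} written in coordinates. Centred
random perturbations are familiar from random rounding, where they serve to
build nets (see \cite{Li}). A uniformly distributed element of a ball of
operators is used, for a different purpose, by Klartag and Moshe \cite{KM}.

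\section{Carath\'eodory's theorem by elimination.}

The 1992 version of \cite{BBP} proves Theorem~\ref{car} through the inverse
function theorem. We use the classical elimination argument and the concavity
of $t^p$. As far as we recall, the journal version of \cite{BBP} also relies on
concavity, by minimizing the sum of the $p$-th powers of the coefficients, and
we claim no new idea in this section. We start with the description of the
hull, which is essentially Proposition~3 of the 1992 version.

\begin{proposition}\label{hull}
For $0<p<1$, the set $\pconv(A)$ consists of the nonempty finite sums
$\sum\lambda_iP_i$ with $P_i\in A$, $\lambda_i>0$ and $\sum\lambda_i^p\le1$.
\end{proposition}

\begin{proof}
These sums form a $p$-convex set containing $A$. Conversely, $C=\pconv(A)$
contains those with $\sum\lambda_i^p=1$, by induction on the number of terms.
If $x\in C$, the points $\lambda x+\mu x$ with $\lambda^p+\mu^p=1$ show that
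$tx\in C$ for $2^{1-1/p}\le t\le1$. By iteration this holds for all $0<t\le1$,
which gives the remaining sums.
\end{proof}

\begin{lemma}\label{elim}
Let $0<p\le1$ and $x=\sum_{i=1}^N\lambda_iP_i$, with $P_i\in\R^n$ and
$\lambda_i>0$. Then $x=\sum_{i\in J}\mu_iP_i$, where the (possibly empty)
family $(P_i)_{i\in J}$ is linearly independent, $\mu_i>0$, and
$\sum_{i\in J}\mu_i^p\le\sum_{i=1}^N\lambda_i^p$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_iP_i=0$ with $c\ne0$. Choose the sign of $c$ so that
$\sum c_i\lambda_i^{p-1}\ge0$. Then some $c_i$ is positive, so there is a
largest $t>0$ for which all the numbers $\mu_i=\lambda_i-tc_i$ are
nonnegative. One of them vanishes, and $x=\sum\mu_iP_i$. Since a concave
function lies below its tangents,
\[
\sum\mu_i^p\le\sum\lambda_i^p-pt\sum c_i\lambda_i^{p-1}\le\sum\lambda_i^p .
\]
Delete the terms with $\mu_i=0$, and repeat until no linear relation is left.
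\end{proof}

\begin{proof}[Proof of Theorem \ref{car}]
Write $x=\sum_{i=1}^N\lambda_iP_i$ as in Proposition~\ref{hull}. If $x\ne0$,
apply Lemma~\ref{elim} to this sum. If $x=0$, keep the term $\lambda_1P_1$ and
apply the lemma to the others. In each case we get a nonempty sum of the
required kind, and Proposition~\ref{hull} puts $x$ in the $p$-convex hull of
the points that occur in it.
\end{proof}

\section{Gluskin's theorem by a change of variables.}

For $K\subseteq\R^n$ we identify $K^{2n}$ with the set of $n\times2n$ matrices
whose columns belong to $K$. Let $Q=[-\frac12,\frac12]^n$ and $\Omega=Q^{2n}$,
so that Lebesgue measure is a probability on $\Omega$. For $G\in\Omega$ put
\[
B_G=G\bigl(B_{\ell_p^{2n}}\bigr).
\]
This compact set contains the columns of $G$. Almost every $G$ has rank $n$,
and then $B_G$ is the unit ball of a space $X_G\in\mathcal M_n^p$, a quotient
of $\ell_p^{2n}$. For $G$ of rank $n$ and a compact set $K\subseteq\R^n$
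containing $0$, define
\[
\Delta(G,K)=\max\bigl\{\,|\det T| : T\in\R^{n\times n},\ TG\in K^{2n}\bigr\}.
\]
The admissible matrices $T$ form a compact set and stay bounded under small
changes of $G$. Passing to a limit of maximizers shows that $\Delta(G,K)$ is
upper semicontinuous in $G$. In the same way $\Delta(G,\rho B_H)$ is upper
semicontinuous in $(G,H)$ for fixed $\rho>0$. Hence the integrals below make
sense.

The first lemma controls all operators at once.

\begin{lemma}\label{key}
For every compact set $K\subseteq\R^n$ containing $0$,
\[
\int_\Omega\Delta(G,K)^n\,dG\le|K+Q|^{2n}.
\]
\end{lemma}

\begin{proof}
Almost every $n\times 2n$ matrix has the form $G=[E,EZ]=E[I,Z]$, where $E$ and
$Z$ are $n\times n$ matrices and $E$ is invertible. For fixed $E$, the linear
map $Z\mapsto EZ$ multiplies volume by $|\det E|^n$. So, by Fubini's theorem,
every Borel function $f\ge0$ satisfies
\begin{equation}\label{cv}
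\int f(G)\,dG=\iint f\bigl(E[I,Z]\bigr)\,|\det E|^n\,dE\,dZ .
\end{equation}

Fix $Z$, write $R=[I,Z]$, and set
\[
U=\{E: ER\in Q^{2n}\},\qquad V=\{E: ER\in(K+Q)^{2n}\}.
\]
Among the matrices $S$ with $SR\in K^{2n}$, choose one with $|\det S|$ maximal.
Then
\[
S+U\subseteq V,\qquad\text{and}\qquad
\Delta(ER,K)=\frac{|\det S|}{|\det E|}\quad\text{for invertible }E.
\]

A matrix belongs to $U$ exactly when each of its rows belongs to the
origin-symmetric convex body $\{r\in\R^n:\|rR\|_\infty\le\frac12\}$. Therefore,
if $E$ is uniformly distributed on $U$, its rows are independent and have mean
zero. The determinant is linear in each row, so the mean of $\det(S+E)$ is
$\det S$. Jensen's inequality for the function $|t|^n$ now gives
\[
\int_U\Delta(ER,K)^n\,|\det E|^n\,dE
=|U|\,|\det S|^n
\le\int_U|\det(S+E)|^n\,dE
\le\int_V|\det E|^n\,dE .
\]
Integrate the first and the last expression with respect to $Z$. By
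\eqref{cv}, the first becomes $\int_\Omega\Delta(G,K)^n\,dG$, and the last
becomes the volume of $(K+Q)^{2n}$.
\end{proof}

From now on $\rho=n^{1/p-1/2}$ and $M=16e^2\,\Gamma(1+1/p)$.

\begin{lemma}\label{vol}
For every $H\in\Omega$ we have $|\rho B_H+Q|\le M^n$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_{3n}$ be the columns of $H/\sqrt n$ followed by the canonical
basis of $\R^n$. All of them have Euclidean length at most $1$. Every point of
$\rho B_H+Q$ can be written as $\sum\lambda_jv_j$ with
$\sum|\lambda_j|^p\le n+n$. By Lemma~\ref{elim}, applied to the vectors
$\pm v_j$, we may assume that at most $n$ of the $\lambda_j$ are nonzero. Thus
$\rho B_H+Q$ is covered by the sets $W(D)$, where
\[
D=\Bigl\{y\in\R^n:\sum|y_i|^p\le2n\Bigr\}
\]
and $W$ runs over the $\binom{3n}{n}\le8^n$ matrices formed by $n$ of the
$v_j$. Hadamard's inequality gives $|\det W|\le1$, and
\[
|D|\le\int_{\R^n}e^{\,2n-\sum|y_i|^p}\,dy=\bigl(2e^2\,\Gamma(1+1/p)\bigr)^n .
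\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{glu}]
\emph{Lower bound.} Let $G,H\in\Omega$ have rank $n$, and put
$a=\Delta(G,\rho B_H)$ and $b=\Delta(H,\rho B_G)$. If $T\colon X_G\to X_H$ is an
isomorphism, then $\rho T/\|T\|$ maps the columns of $G$ into $\rho B_H$, and
$\rho T^{-1}/\|T^{-1}\|$ maps those of $H$ into $\rho B_G$. Multiplying the
determinants of these two maps and optimizing in $T$, we obtain
\begin{equation}\label{ab}
\Bigl(\frac{\rho^2}{d(X_G,X_H)}\Bigr)^{n}\le ab
\le\Bigl(\frac{a^n+b^n}{2}\Bigr)^{2/n}.
\end{equation}
By Lemmas~\ref{key} and~\ref{vol}, $\int_\Omega a^n\,dG\le M^{2n^2}$ for each
$H$, and $\int_\Omega b^n\,dH\le M^{2n^2}$ for each $G$. Hence
\begin{equation}\label{mean}
\int_\Omega\int_\Omega\frac{a^n+b^n}{2}\,dG\,dH\le M^{2n^2}.
\end{equation}
Choose $G$ and $H$ of rank $n$ for which the integrand is at most $M^{2n^2}$.
Then \eqref{ab} gives
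\[
d(X_G,X_H)\ge M^{-4}\rho^2=M^{-4}\,n^{2/p-1}.
\]

\emph{Upper bound} (Peck's argument). Let $X\in\mathcal M_n^p$ and
$x\in\conv(B_X)$. By Lemma~\ref{elim} with exponent $1$, we can write
$x=\sum\mu_iP_i$ with at most $n$ terms, where $P_i\in B_X$, $\mu_i>0$ and
$\sum\mu_i\le1$. H\"older's inequality gives
$\|x\|^p\le\sum\mu_i^p\le n^{1-p}$. So
\[
B_X\subseteq\conv(B_X)\subseteq n^{1/p-1}B_X .
\]
John's theorem, applied to the normed space with unit ball $\conv(B_X)$, yields
$d(X,\ell_2^n)\le n^{1/p-1/2}$. Therefore
$d(X,Y)\le d(X,\ell_2^n)\,d(\ell_2^n,Y)\le n^{2/p-1}$ for all
$X,Y\in\mathcal M_n^p$.
\end{proof}

\begin{remark}
Most pairs are far apart. For $0<\varepsilon<1$, Markov's inequality together
with \eqref{ab} and \eqref{mean} shows that
$d(X_G,X_H)\ge\varepsilon\,C_p\,n^{2/p-1}$ outside a set of pairs $(G,H)$ of
probability at most $\varepsilon^{n^2/2}$.

The consequence for envelopes drawn in \cite{BBP} also carries over. For
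$p<q\le1$, let $X^q$ be the space whose unit ball is the $q$-convex hull of
$B_X$. Lemma~\ref{elim} with exponent $q$ gives $d(X,X^q)\le n^{1/p-1/q}$, as
above. For the pair $X=X_G$, $Y=X_H$ chosen in the proof,
\[
C_p\,n^{2/p-1}\le d(X,X^q)\;d(X^q,Y^q)\;d(Y^q,Y).
\]
The three factors are at most $n^{1/p-1/q}$, $n^{2/q-1}$ and $n^{1/p-1/q}$, and
these bounds multiply to $n^{2/p-1}$. So each factor is at least $C_p$ times
its bound.
\end{remark}

\end{document}
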